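\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\del}{\partial}
\newcommand{\de}{\mathrm{d}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}

\title[On HKT-symplectic manifolds and HKT metrics]{On HKT-symplectic manifolds and the existence of HKT metrics}
\author{Claude}
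\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Streets--Tian problem asks whether a compact complex manifold tamed by a symplectic form is K\"ahler. We prove that its quaternionic counterpart has a negative answer. In every quaternionic dimension $n\geq 6$ there is a compact hypercomplex manifold which is HKT-symplectic but carries no HKT metric, and for $n\geq 7$ there are simply-connected examples. To this end we attach a compact hypercomplex manifold to each complete simplicial fan. We show that this manifold is always HKT-symplectic, and that it is HKT if and only if the fan is polytopal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $(M,I,J,K)$ be a compact hypercomplex manifold of real dimension $4n$, and let $\Omega$ be a form of type $(2,0)$ with respect to $I$ such that $\del\Omega=0$. Then $\Omega$ is called an \emph{HKT form} if $\Omega(X,JX)$ is real and positive for every non-zero real tangent vector $X$. It is called an \emph{HKT-symplectic form} if one only requires that
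$$ \re\,\Omega(X,JX)\;>\;0 \qquad\text{for all } X\neq 0\;. $$
HKT forms correspond to the hyperk\"ahler metrics with torsion of P.~S. Howe and G. Papadopoulos, \cite{howe-papadopoulos, grantcharov-poon}, which play the role of K\"ahler metrics in hypercomplex geometry. HKT-symplectic forms play the role of taming symplectic forms.

In complex geometry, T.-J. Li and W. Zhang, \cite{li-zhang}, and J. Streets and G. Tian, \cite[Question 1.7]{streets-tian}, asked whether a compact complex manifold with a taming symplectic form must be K\"ahler. An affirmative answer in all dimensions is given in the recent preprint \cite{verification}. The quaternionic counterpart of this problem, for which we refer to the work of M. Lejmi and P. Weber, \cite{lejmi-weber}, is the following:
\begin{center}
\emph{does every compact HKT-symplectic manifold admit an HKT metric?}
\end{center}
The first compact hypercomplex manifolds without HKT metrics were nilmanifolds, found by A. Fino and G. Grantcharov in \cite{fino-grantcharov}. Cohomological criteria for the existence of HKT metrics, parallel to those for K\"ahler metrics on complex surfaces, were obtained by G. Grantcharov, M. Lejmi and M. Verbitsky in \cite{glv} and by M. Lejmi and P. Weber in \cite{lejmi-weber}. These criteria concern manifolds of real dimension $8$ whose Obata holonomy lies in $\SL(2,\HH)$. As far as we know, no compact HKT-symplectic manifold without HKT metrics has been found before.

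In this paper we answer the question in the negative.\vspace{6pt}\\
{\bfseries Theorem \ref{thm:main}.}
{\itshape For every $n\geq 6$ there is a compact hypercomplex manifold of real dimension $4n$, with flat Obata connection, which admits a $\del$-exact HKT-symplectic form and no HKT metric.}
\vspace{6pt}

For $n=6$ the example is a quotient of $\left(\HH^2\setminus\{0\}\right)^3$ by a group of real diagonal matrices, and it is homeomorphic to $\left(S^1\times S^7\right)^3$. It belongs to a class of manifolds $M_\Sigma$ associated with complete simplicial fans $\Sigma$. On this class both existence problems can be solved completely (see Theorem \ref{thm:existence} and Theorem \ref{thm:polytopal}):
\begin{enumerate}
\item[(i)] $M_\Sigma$ always admits an HKT-symplectic form;
\item[(ii)] $M_\Sigma$ admits an HKT metric if and only if $\Sigma$ is polytopal.
\end{enumerate}

The manifolds $M_\Sigma$ are quaternionic relatives of the affine manifolds with diagonal holonomy of Y. Benoist, \cite{benoist}, and of the complex manifolds of F. Bosio, \cite{bosio}, and of T. Panov and Yu. Ustinovsky, \cite{panov-ustinovsky}. Statement (ii) is parallel to the projectivity criterion for toric varieties, \cite[\S3.4]{fulton}, and to the theorem of H. Ishida on transverse K\"ahler forms, \cite{ishida}. The difference from the complex case lies in (i). Its proof rests on the fact that $\log|q|$ is strictly subharmonic on $\HH\setminus\{0\}$, whereas $\log|z|$ is harmonic on $\C\setminus\{0\}$.

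The manifolds $M_\Sigma$ have infinite fundamental group. This can be removed by the twisting construction of D. Joyce, \cite{joyce}.\vspace{6pt}\\
{\bfseries Theorem \ref{thm:simply-connected}.}
{\itshape For every $n\geq 7$ there is a simply-connected compact hypercomplex manifold of real dimension $4n$ which admits an HKT-symplectic form and no HKT metric.}
\vspace{6pt}

We do not settle the question under the additional assumption that the Obata holonomy lies in $\SL(n,\HH)$, nor in quaternionic dimension at most $5$ (see Remark \ref{rem:holonomy}).

\vspace{12pt}
Section \ref{sec:hkt-symplectic} contains the definitions and a way of producing HKT-symplectic forms from real $1$-forms. In Section \ref{sec:fans} we construct the manifolds $M_\Sigma$ and prove (i). Section \ref{sec:non-existence} is devoted to (ii) and to Theorem \ref{thm:main}. The simply-connected examples are given in Section \ref{sec:simply-connected}.

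\section{HKT-symplectic structures}\label{sec:hkt-symplectic}

A \emph{hypercomplex structure} on a manifold $M$ is a triple of complex structures $I,J,K$ with $IJ=-JI=K$. There is a unique torsion-free connection $\nabla$ for which $I$, $J$ and $K$ are parallel, the \emph{Obata connection}, \cite{obata}. Unless otherwise stated, types of forms and the operator $\del$ refer to $I$.

For $\Omega\in\wedge^{2,0}M$ and a real tangent vector $X$, put
$$ Q_\Omega(X)\;:=\;\Omega(X,JX)\;\in\;\C\;. $$
The pairing $(X,Y)\mapsto\Omega(X,JY)$ is sesquilinear with respect to $I$, so $Q_\Omega$ determines $\Omega$. Moreover $Q_\Omega(IX)=Q_\Omega(JX)=Q_\Omega(X)$.

\begin{defi}
A form $\Omega\in\wedge^{2,0}M$ with $\del\Omega=0$ is said to be:
\begin{itemize}
\item \emph{HKT-symplectic} if $\re Q_\Omega$ is positive definite;
\item \emph{HKT} if $Q_\Omega$ is real and positive definite.
\end{itemize}
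\end{defi}

If $Q_\Omega$ is real and positive definite, then $Q_\Omega(X)=g(X,X)$ for a hyperhermitian metric $g$, and $\Omega=g(J\cdot,\cdot)+\qi\,g(K\cdot,\cdot)$. By \cite{grantcharov-poon}, the equation $\del\Omega=0$ holds exactly when $g$ is an HKT metric.

\begin{rem}\label{rem:products}
Both kinds of forms restrict to forms of the same kind on hypercomplex submanifolds. On a product, the sum of the pull-backs of HKT-symplectic forms on the factors is HKT-symplectic.
\end{rem}

To a real $1$-form $\eta$ on $M$ we associate the quadratic form
$$ D\eta(X)\;:=\;\sum_{E\in\{\id,I,J,K\}}\left(\nabla_{EX}\,\eta\right)(EX)\;. $$

\begin{prop}\label{prop:one-form}
Let $\eta$ be a real $1$-form on $M$, and let $\Omega_\eta:=-4\,\del\left((\eta\circ J)^{1,0}\right)$. Then
$$ \re Q_{\Omega_\eta}(X)\;=\;D\eta(X)\;,\qquad \im Q_{\Omega_\eta}(X)\;=\;\de\eta(X,IX)+\de\eta(JX,KX)\;. $$
In particular, if $D\eta$ is positive definite, then $\Omega_\eta$ is a $\del$-exact HKT-symplectic form. If in addition $\de\eta=0$, then $\Omega_\eta$ is an HKT form.
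\end{prop}

\begin{proof}
Set $\varpi:=-\de(\eta\circ J)$, so that $\Omega_\eta=4\,\varpi^{2,0}$ and
\begin{align*}
Q_{\Omega_\eta}(X)\;&=\;\varpi(X-\qi\,IX,\;JX-\qi\,KX)\\
&=\;\varpi(X,JX)-\varpi(IX,KX)-\qi\left(\varpi(IX,JX)+\varpi(X,KX)\right)\;.
\end{align*}
Write $b(X,Y):=(\nabla_X\eta)(Y)$. Since $\nabla$ is torsion-free and $\nabla J=0$, we have $\varpi(X,Y)=-b(X,JY)+b(Y,JX)$. Hence
\begin{align*}
\varpi(X,JX)&=b(X,X)+b(JX,JX)\,, & \varpi(IX,KX)&=-b(IX,IX)-b(KX,KX)\,,\\
\varpi(IX,JX)&=b(IX,X)-b(JX,KX)\,, & \varpi(X,KX)&=-b(X,IX)+b(KX,JX)\,.
\end{align*}
As $\de\eta(X,Y)=b(X,Y)-b(Y,X)$, the two formulas follow.
\end{proof}

The form $D\eta$ is unchanged when the triple $(I,J,K)$ is rotated by an element of $\mathrm{SO}(3)$. Thus a single $1$-form with $D\eta>0$ gives HKT-symplectic forms for all the rotated triples.

\begin{ex}\label{ex:radial}
Endow $\HH^n$ with the hypercomplex structure given by left multiplication by $\qi,\qj,\qk$. Its Obata connection is the standard flat one. Let $\HH^*:=\HH\setminus\{0\}$. The group $(\HH^*)^n$ acts on $\HH^n$ by coordinatewise right multiplication and preserves the hypercomplex structure. At a point $q\in(\HH^*)^n$, and for a tangent vector $X=(X_1,\ldots,X_n)$, put
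$$ x_i\;:=\;\log|q_i|\;,\qquad u_i\;:=\;X_i\,q_i^{-1}\;. $$
We write $\del_j$ for $\del/\del x_j$. Then $\de x_i(X)=\re u_i$, so that $\sum_E\de x_i(EX)\,\de x_j(EX)$ is the Euclidean scalar product $\langle u_i,u_j\rangle$. The Laplacian of $\log r$ on $\R^4$ is $2/r^2$, so that $D(\de x_i)(X)=2|u_i|^2$. Therefore, for $\eta=\sum_i c_i(x)\,\de x_i$, we get
\begin{equation}\label{eq:radial}
D\eta(X)\;=\;2\sum_{i}c_i\,|u_i|^2\;+\;\sum_{i,j}\del_jc_i\;\langle u_i,u_j\rangle\;.
\end{equation}
For instance, $\eta=\de\log|q|$ gives a $\del$-exact HKT form on the Hopf surface $\HH^*/2^{\Z}$.
\end{ex}

\section{Hypercomplex manifolds associated with complete fans}\label{sec:fans}

Let $\KK$ be a simplicial complex with vertex set $\{1,\ldots,n\}$, the empty face being included, and let $v_1,\ldots,v_n\in\R^m$. For $\tau\in\KK$, denote by $C_\tau$ the convex cone generated by $\{v_j\}_{j\in\tau}$. These data form a \emph{complete simplicial fan} $\Sigma$ if the generators of each $C_\tau$ are linearly independent and the relative interiors of the cones $C_\tau$ form a partition of $\R^m$.

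In this case every $y\in\R^m$ can be written uniquely as
$$ y\;=\;\sum_{i=1}^n\lambda_i(y)\,v_i\qquad\text{with}\qquad\lambda_i(y)\geq0\;,\quad\{i\mid\lambda_i(y)>0\}\in\KK\;. $$
The functions $\lambda_i$ are continuous, and they are linear on each cone. If $\sigma$ is a maximal face, then $\{v_i\}_{i\in\sigma}$ is a basis of $\R^m$, and we denote the dual basis by $\{\lambda_i^\sigma\}_{i\in\sigma}$.

Define
$$ U\;:=\;\left\{q\in\HH^n\;\middle|\;\{i\mid q_i=0\}\in\KK\right\}\;,\qquad A\;:=\;\Big\{a\in\R^n\;\Big|\;\sum_ia_i\,v_i=0\Big\}\;. $$
The set $U$ is open in $\HH^n$, and $U^*:=(\HH^*)^n$ is dense in it. The group $A$ acts on $U$ by $a\cdot q:=(e^{a_1}q_1,\ldots,e^{a_n}q_n)$, preserving the hypercomplex structure. The map
$$ y\colon U^*\to\R^m\;,\qquad y(q)\;:=\;-\sum_i x_i\,v_i\;, $$
is $A$-invariant. The next lemma describes its behaviour near $U\setminus U^*$.

\begin{lem}\label{lem:infinity}
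Let $p\in U$ and $\tau:=\{j\mid p_j=0\}$. Let $s_*\geq0$, and let $W\subset\R^m$ be a bounded set. Then there are a neighbourhood $N$ of $p$ in $U$, a smooth map $y_0\colon N\to\R^m$ and a constant $s_0$ with the following properties. For $q\in N\cap U^*$, put $t_j:=-x_j-s_0$ if $j\in\tau$, and $t_j:=0$ if $j\notin\tau$. Then all the $t_j$ are non-negative and, for every $w\in W$,
$$ \lambda_i\left(y(q)+w\right)\;=\;\lambda_i\left(y_0(q)+w\right)+t_i\quad\text{for all } i\;,\qquad \lambda_j\left(y_0(q)+w\right)\;\geq\;s_*\quad\text{for } j\in\tau\;. $$
\end{lem}

\begin{proof}
The map $y':=-\sum_{k\notin\tau}x_kv_k$ is smooth and bounded on a neighbourhood $N$ of $p$. The vector $v_\tau:=\sum_{j\in\tau}v_j$ lies in the relative interior of $C_\tau$, so it belongs to no cone $C_\sigma$ with $\sigma\not\supseteq\tau$. Hence the union of the cones $C_\sigma$ with $\sigma\supseteq\tau$ is a neighbourhood of $v_\tau$. This union is invariant under dilations. Therefore, for $s_1$ large enough, it contains $y'(q)+w+s_1v_\tau$ for all $q\in N$ and $w\in W$.

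Put $s_0:=s_1+s_*$ and $y_0:=y'+s_0v_\tau$. Shrink $N$ so that $|q_j|\leq e^{-s_0}$ on $N$ for $j\in\tau$. Then $t_j\geq0$ and $y=y_0+\sum_jt_jv_j$. Adding a non-negative combination of $\{v_j\}_{j\in\tau}$ to a point of $C_\sigma$, with $\sigma\supseteq\tau$, gives again a point of $C_\sigma$. Both assertions follow from this.
\end{proof}

Consider the compact set
$$ Z\;:=\;\left\{q\in\HH^n\;\middle|\;|q_i|\leq1\text{ for all }i\,,\;\;\{i\mid|q_i|<1\}\in\KK\right\}\;\subset\;U\;. $$

\begin{prop}\label{prop:quotient}
The map $A\times Z\to U$, $(a,q)\mapsto a\cdot q$, is a homeomorphism.
\end{prop}

\begin{proof}
Define $\nu\colon U^*\to\R^n$ by $\nu_i:=x_i+\lambda_i(y)$. Since $\sum_i\nu_iv_i=-y+y=0$, the map $\nu$ takes values in $A$. It also satisfies $\nu(a\cdot q)=a+\nu(q)$. By Lemma \ref{lem:infinity} with $W=\{0\}$, near any $p\in U$ we have $\nu_j=\lambda_j(y_0)-s_0$ for $j\in\tau$, and $\nu_k=x_k+\lambda_k(y_0)$ for $k\notin\tau$. Hence $\nu$ extends to a continuous equivariant map $U\to A$. It remains to show that $\nu^{-1}(0)=Z$.

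On $U^*$ this is immediate from the definition of the $\lambda_i$. Since $Z\cap U^*$ is dense in $Z$, we get $Z\subseteq\nu^{-1}(0)$. Conversely, the retraction $q\mapsto(-\nu(q))\cdot q$ of $U$ onto $\nu^{-1}(0)$ is continuous and sends $U^*$ into $Z$. Hence it sends all of $U$ into $Z$.
\end{proof}

Fix any lattice $\Gamma\subset A$. By Proposition \ref{prop:quotient}, the quotient
$$ M_\Sigma\;:=\;U/\Gamma $$
is a compact hypercomplex manifold of real dimension $4n$ with flat Obata connection. The torus $T:=A/\Gamma$ acts freely on it, and $M_\Sigma$ is equivariantly homeomorphic to $T\times Z$. Our statements hold for every choice of $\Gamma$.

\begin{thm}\label{thm:existence}
For every complete simplicial fan $\Sigma$, the manifold $M_\Sigma$ admits a $\del$-exact HKT-symplectic form.
\end{thm}

\begin{proof}
By Proposition \ref{prop:one-form}, it is enough to find a smooth $A$-invariant real $1$-form $\eta$ on $U$ with $D\eta>0$. We construct it in three steps.
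\begin{description}
\item[Step 1] {\itshape A Lipschitz solution of a differential inequality on $\R^m$.}\\
Let $\Lambda\geq1$ be the maximum of the numbers $|\lambda_i^\sigma(v_j)|$, where $\sigma$ is a maximal face, $i\in\sigma$ and $1\leq j\leq n$. Put $\varepsilon:=1/(n\Lambda)$. Define $s_*>0$ by $e^{-\varepsilon s_*}=\varepsilon^2/4$, and set
$$ \chi(s)\;:=\;\begin{cases} e^{-\varepsilon s} & \text{for } 0\leq s\leq s_*\;,\\[3pt] \tfrac{\varepsilon^2}{4}\,e^{-2(s-s_*)} & \text{for } s\geq s_*\;.\end{cases} $$
Then $\chi(0)=1$, and $0\leq-\chi'\leq\varepsilon\sqrt{\chi}$ away from $s_*$. The functions $f_i:=\chi\circ\lambda_i$ are positive and Lipschitz on $\R^m$. We claim that, at almost every point of $\R^m$ and for all $u\in\HH^n$,
\begin{equation}\label{eq:inequality}
2\sum_if_i\,|u_i|^2\;-\;\sum_{i,j}\de f_i(v_j)\,\langle u_i,u_j\rangle\;\geq\;\sum_if_i\,|u_i|^2\;.
\end{equation}
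Take a point in the interior of a maximal cone $C_\sigma$ at which no $\lambda_i$ equals $s_*$. For $i\notin\sigma$, we have $f_i=1$ and $\de f_i=0$ there. For $i\in\sigma$, we have
$$ -\de f_i(v_j)\;=\;|\chi'(\lambda_i)|\;\lambda_i^\sigma(v_j)\;. $$
If $j\in\sigma$, this is $|\chi'(\lambda_i)|\,\delta_{ij}$, so these terms contribute a non-negative amount to \eqref{eq:inequality}. If $j\notin\sigma$, then $f_j=1$, and so $|\de f_i(v_j)|\leq\varepsilon\Lambda\sqrt{f_if_j}$. The sum of the terms with $j\notin\sigma$ is therefore bounded in absolute value by
$$ \varepsilon\Lambda\,\Big(\sum_i\sqrt{f_i}\;|u_i|\Big)^2\;\leq\;\varepsilon\Lambda n\,\sum_if_i\,|u_i|^2\;=\;\sum_if_i\,|u_i|^2\;. $$
This proves \eqref{eq:inequality}.

\item[Step 2] {\itshape The form $\eta$ on $U^*$.}\\
Let $\kappa\geq0$ be a non-zero smooth function on $\R^m$ with compact support $W$, and put
$$ \tilde f_i(y)\;:=\;\int_{\R^m}f_i(y+w)\,\kappa(w)\,\de w\;. $$
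For fixed $u$, the inequality \eqref{eq:inequality} is linear in $(f_1,\ldots,f_n)$ and has constant coefficients. Hence the smooth positive functions $\tilde f_i$ satisfy it everywhere. On $U^*$, define
$$ c_i\;:=\;\tilde f_i\circ y\;,\qquad b_i\;:=\;\frac{c_i}{|q_i|^2}\;,\qquad\eta\;:=\;\sum_ic_i\,\de x_i\;=\;\frac12\sum_ib_i\,\de|q_i|^2\;. $$
The form $\eta$ is $A$-invariant. Since $\del_jc_i=-\de\tilde f_i(v_j)$, formulas \eqref{eq:radial} and \eqref{eq:inequality} give
\begin{equation}\label{eq:positivity}
D\eta(X)\;\geq\;\sum_ic_i\,|u_i|^2\;=\;\sum_ib_i\,|X_i|^2\;.
\end{equation}

\item[Step 3] {\itshape Extension to $U$.}\\
Let $p\in U$, and apply Lemma \ref{lem:infinity} with the above $s_*$ and $W$. Since $\chi(s+t)=e^{-2t}\chi(s)$ for $s\geq s_*$ and $t\geq0$, we get $c_i=e^{-2t_i}\,\tilde f_i\circ y_0$ on $N\cap U^*$. That is,
$$ b_j\;=\;e^{2s_0}\,\tilde f_j\circ y_0\quad\text{for } j\in\tau\;,\qquad b_k\;=\;|q_k|^{-2}\,\tilde f_k\circ y_0\quad\text{for } k\notin\tau\;. $$
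Hence every $b_i$ extends to a smooth and strictly positive function on $U$. It follows that $\eta$ extends smoothly to $U$. By continuity, the extension is $A$-invariant and satisfies $D\eta(X)\geq\sum_ib_i|X_i|^2$ everywhere, by \eqref{eq:positivity}. Thus $D\eta$ is positive definite.
\qedhere
\end{description}
\end{proof}

\section{Non-existence of HKT metrics}\label{sec:non-existence}

In this section we determine which of the manifolds $M_\Sigma$ are HKT.

Recall that $\Sigma$ is \emph{polytopal} if it is the normal fan of a convex polytope. Equivalently, $\Sigma$ has a strictly convex support function, see \cite[\S3.4]{fulton}. This means that there are real numbers $d_1,\ldots,d_n$ and, for each maximal face $\sigma$, a linear form $\xi_\sigma$ on $\R^m$, such that the numbers $\mu_j^\sigma:=d_j+\xi_\sigma(v_j)$ satisfy
\begin{equation}\label{eq:polytopal}
\mu_j^\sigma\;=\;0\quad\text{for } j\in\sigma\;,\qquad\mu_j^\sigma\;>\;0\quad\text{for } j\notin\sigma\;.
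\end{equation}
The orthogonal complement $A^\perp\subset\R^n$ consists of the vectors $\left(\xi(v_1),\ldots,\xi(v_n)\right)$ with $\xi$ a linear form. Hence $\Sigma$ is polytopal if and only if there are vectors $\mu^\sigma\in\R^n$ which satisfy \eqref{eq:polytopal} and lie in a single coset of $A^\perp$.

\begin{thm}\label{thm:polytopal}
The manifold $M_\Sigma$ admits an HKT metric if and only if $\Sigma$ is polytopal.
\end{thm}

\begin{proof}
Steps 1--4 prove that the condition is necessary, and Step 5 proves that it is sufficient. Assume first that $M_\Sigma$ has an HKT form.
\begin{description}
\item[Step 1] {\itshape Symmetrization.}\\
We use the averaging argument of F.~A. Belgun, \cite{belgun}, which was applied to HKT metrics in \cite{fino-grantcharov}. The compact group $T\times\Sp(1)^n$ acts on $M_\Sigma$ by right multiplication and preserves $I$, $J$ and $K$. The average of an HKT form over this group is again an HKT form. Pulling it back, we obtain an HKT form $\Omega$ on $U$ which is invariant under $A\times\Sp(1)^n$.

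Let $g$ be the corresponding metric. Let $R_i$ be the vector field on $U$ whose $i$-th component is $q_i$ and whose other components vanish, and put
$$ g_{ij}\;:=\;g(R_i,R_j)\;. $$
These functions are smooth and $A$-invariant on $U$, hence bounded. On $U^*$ they depend only on $x\in\R^n$. The function $g_{jj}$ vanishes where $q_j=0$ and is positive elsewhere.

\item[Step 2] {\itshape For each $j$, the $1$-form $\zeta_j:=e^{2x_j}\sum_ig_{ij}\,\de x_i$ is closed on $\R^n$.}\\
Define complex $1$-forms on $U^*$ by $\de q_i\,q_i^{-1}=\varphi^i+\psi^i\,\qj$. They form a right-invariant coframe of type $(1,0)$, with
$$ \varphi^i\circ J\;=\;-\bar\psi^i\;,\qquad\psi^i\circ J\;=\;\bar\varphi^i\;,\qquad\de x_i\;=\;\re\varphi^i\;. $$
From $\de\left(\de q_i\,q_i^{-1}\right)=\de q_i\,q_i^{-1}\wedge\de q_i\,q_i^{-1}$ we get the structure equations
$$ \de\varphi^i\;=\;-\psi^i\wedge\bar\psi^i\;,\qquad\de\psi^i\;=\;\left(\varphi^i-\bar\varphi^i\right)\wedge\psi^i\;. $$
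Hence
\begin{equation}\label{eq:structure}
\del x_i\;=\;\tfrac12\,\varphi^i\;,\qquad\del\varphi^i\;=\;0\;,\qquad\del\psi^i\;=\;\varphi^i\wedge\psi^i\;.
\end{equation}
Write
$$ \Omega\;=\;\sum_{i<j}h'_{ij}\,\varphi^i\wedge\varphi^j\;+\;\sum_{i,j}h_{ij}\,\varphi^i\wedge\psi^j\;+\;\sum_{i<j}h''_{ij}\,\psi^i\wedge\psi^j\;. $$
By invariance, the coefficients are functions of $x$. If $X$ is a vector with $\varphi^i(X)=z_i$ and $\psi^i(X)=0$ for all $i$, then $Q_\Omega(X)=\sum_{i,j}h_{ij}z_i\bar z_j$. As $Q_\Omega$ is real, the matrix $(h_{ij})$ is Hermitian. For real $z_i$ we have $X=\sum_iz_iR_i$, and so $\re h_{ij}=g_{ij}$.

By \eqref{eq:structure}, the part of $\del\Omega$ which has degree one in $\psi^1,\ldots,\psi^n$ is
$$ \frac12\sum_{i,j,k}\left(\del_kh_{ij}+2\,\delta_{kj}\,h_{ij}\right)\,\varphi^k\wedge\varphi^i\wedge\psi^j\;. $$
Since it vanishes, $\del_k\left(e^{2x_j}h_{ij}\right)$ is symmetric in $i$ and $k$ for each $j$. Taking real parts, we obtain $\de\zeta_j=0$.

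\item[Step 3] {\itshape Construction of a map from $\R^n$ to a coset of $A^\perp$.}\\
Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$, and define $\mu\colon\R^n\to\R^n$ by
$$ \mu_j(x)\;:=\;\int_{-\infty}^0e^{2s}\,g_{jj}(x+s\,e_j)\,\de s\;. $$
The integrals converge because $g_{jj}$ is bounded, and $\mu$ is invariant under translations by $A$.

Let $P_j$ be a primitive of $\zeta_j$. As $s\to-\infty$, the difference $P_j(x)-P_j(x+se_j)$ tends to $e^{2x_j}\mu_j(x)$. Since the $g_{ij}$ are bounded, the difference $P_j(x+se_j)-P_j(se_j)$ tends to $0$. Therefore $e^{2x_j}\mu_j-P_j$ is constant. Thus $\mu$ is smooth and
$$ g_{ij}\;=\;\del_i\mu_j+2\,\delta_{ij}\,\mu_j\;. $$
The symmetry of $(g_{ij})$ now gives $\del_i\mu_j=\del_j\mu_i$. For $a\in A$, it follows that
$$ \del_i\Big(\sum_ja_j\,\mu_j\Big)\;=\;\sum_ja_j\,\del_j\mu_i\;=\;0\;. $$
Hence $\mu$ takes its values in the coset $\mu(0)+A^\perp$.

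\item[Step 4] {\itshape The fan is polytopal.}\\
Let $\sigma$ be a maximal face, and let $x(t):=-t\sum_{i\in\sigma}e_i$. Let $p\in U$ be the point with $p_i=0$ for $i\in\sigma$ and $p_i=1$ for $i\notin\sigma$. Let $p^{j,s}\in U$ be obtained from $p$ by multiplying its $j$-th coordinate by $e^s$. Since $g_{jj}$ is continuous and bounded on $U$, dominated convergence gives
$$ \mu_j^\sigma\;:=\;\lim_{t\to+\infty}\mu_j\left(x(t)\right)\;=\;\int_{-\infty}^0e^{2s}\,g_{jj}\left(p^{j,s}\right)\de s\;. $$
This number is zero for $j\in\sigma$ and positive for $j\notin\sigma$. By Step 3, all the vectors $\mu^\sigma$ lie in $\mu(0)+A^\perp$. Hence $\Sigma$ is polytopal.

\item[Step 5] {\itshape Polytopal fans give HKT metrics.}\\
Let $\mu^\sigma$ be vectors which satisfy \eqref{eq:polytopal} and lie in a coset $d+A^\perp$. As $\sigma$ runs through the maximal faces, the open sets $U_\sigma:=\{q\mid q_k\neq0\text{ for }k\notin\sigma\}$ cover $U$. On $U_\sigma$, consider the smooth functions
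$$ L_\sigma\;:=\;\sum_{k\notin\sigma}\mu_k^\sigma\,x_k\;,\qquad\rho_\sigma\;:=\;\sum_{j\in\sigma}|q_j|^2\prod_{k\notin\sigma}|q_k|^{2\lambda_j^\sigma(v_k)}\;. $$
For $a\in A$ we have $L_\sigma(a\cdot q)=L_\sigma(q)+\langle d,a\rangle$ and $\rho_\sigma(a\cdot q)=\rho_\sigma(q)$. Extend $L_\sigma$ continuously to $U$ by the value $-\infty$. Then $L:=\max_\sigma L_\sigma$ is finite and continuous on $U$. The set $S_\sigma:=\{L_\sigma\geq L-3\}$ is closed in $U$, is $A$-invariant and is contained in $U_\sigma$. In particular, $S_\sigma/A$ is compact.

By \eqref{eq:radial}, the form $D(\de L_\sigma)$ is non-negative, with null space $\{X_k=0\text{ for }k\notin\sigma\}$. On this null space $D(\de\rho_\sigma)$ is positive definite. Hence we may fix $\delta>0$ so small that, for every $\sigma$, the function $G_\sigma:=L_\sigma+\delta\rho_\sigma$ satisfies
$$ D(\de G_\sigma)\;>\;0\qquad\text{and}\qquad L_\sigma\;\leq\;G_\sigma\;\leq\;L_\sigma+1\qquad\text{on } S_\sigma\;. $$

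Let $G(q)$ be the regularized maximum, with parameter $1/2$, of the numbers $G_\sigma(q)$ for which $q\in S_\sigma$. By \cite[Lemma I.5.18]{demailly}, the regularized maximum is smooth, convex and non-decreasing, and it commutes with adding a constant to all the entries. Moreover, it does not change if one omits an entry which is smaller than another one by at least $1$. The entries with $L_\sigma\leq L-2$ can therefore be omitted, so $G$ is smooth on $U$.

At each point, the Hessian of $G$ dominates a convex combination of the Hessians of the relevant $G_\sigma$. Hence $D(\de G)>0$. Since $G(a\cdot q)=G(q)+\langle d,a\rangle$, the closed form $\de G$ descends to $M_\Sigma$, and Proposition \ref{prop:one-form} gives an HKT form.
\qedhere
\end{description}
\end{proof}

We apply the last theorem to the classical non-polytopal fan obtained from a triangular prism.

\begin{ex}\label{ex:prism}
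All indices in this example are taken modulo $3$. Let $w_1,w_2,w_3$ be the vertices of an equilateral triangle centred at the origin of $\R^2$. The six vectors
$$ v_i^+\;:=\;(w_i,\,1)\;,\qquad v_i^-\;:=\;(w_i,\,-1) $$
are the vertices of a prism in $\R^3$ which contains the origin in its interior. Cut each of its three rectangular faces along the diagonal joining $v_i^+$ to $v_{i+1}^-$. The cones over the resulting eight triangles, together with their faces, form a complete simplicial fan $\Sigma_0$ with $m=3$ and $n=6$.

This fan is not polytopal. Indeed, suppose that numbers $d_i^\pm$ and linear forms $\xi_\sigma$ satisfy \eqref{eq:polytopal}. Let $\sigma$ be the triangle with vertices $v_i^+$, $v_{i+1}^+$, $v_{i+1}^-$. Using the relation $v_{i+1}^++v_i^-=v_i^++v_{i+1}^-$, we find
$$ d_{i+1}^++d_i^--d_i^+-d_{i+1}^-\;=\;d_i^-+\xi_\sigma(v_i^-)\;>\;0\;. $$
Summing over $i$, we get $0>0$.

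The triangulation is combinatorially the boundary of an octahedron, with $v_{i+1}^+$ opposite to $v_i^-$. Hence, in the coordinates $q_i^\pm$ of $\HH^6$,
$$ U\;=\;\left\{(q_{i+1}^+,\,q_i^-)\neq(0,0)\;\text{ for } i=1,2,3\right\}\;\simeq\;\left(\HH^2\setminus\{0\}\right)^3\;. $$
As $\Gamma$ one can take the group of the transformations
$$ q_i^\pm\;\longmapsto\;2^{\,k\pm l_i}\,q_i^\pm\;,\qquad k,\,l_1,\,l_2,\,l_3\in\Z\;,\quad l_1+l_2+l_3=0\;. $$
The set $Z$ is the product of three copies of the boundary of $D^4\times D^4$. Thus $M_{\Sigma_0}$ is homeomorphic to $\left(S^1\times S^7\right)^3$.
\end{ex}

We are now able to prove the main result.

\begin{thm}\label{thm:main}
For every $n\geq 6$ there is a compact hypercomplex manifold of real dimension $4n$, with flat Obata connection, which admits a $\del$-exact HKT-symplectic form and no HKT metric.
\end{thm}

\begin{proof}
For $n=6$, the manifold $M_{\Sigma_0}$ of Example \ref{ex:prism} has the required properties, by Theorem \ref{thm:existence} and Theorem \ref{thm:polytopal}. For $n>6$, take its product with $n-6$ copies of the Hopf surface of Example \ref{ex:radial}, and apply Remark \ref{rem:products}.
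\end{proof}

\begin{rem}
The face fan of the regular octahedron is polytopal, and it has the same simplicial complex as $\Sigma_0$. By Proposition \ref{prop:quotient} and Theorem \ref{thm:polytopal}, the manifold $M_{\Sigma_0}$ is therefore homeomorphic to an HKT manifold. So the obstruction is not topological.
\end{rem}

\begin{rem}\label{rem:holonomy}
The Obata holonomy group of $M_\Sigma$ is $\Gamma$, acting by diagonal matrices. The vector with entries $1+\lambda_i\big(-\sum_jv_j\big)$ belongs to $A$ and has positive entries. Hence the linear form $\sum_ia_i$ does not vanish on $\Gamma$, and the holonomy is never contained in $\SL(n,\HH)$.
\end{rem}

\section{Simply-connected examples}\label{sec:simply-connected}

We now kill the fundamental group of $M:=M_{\Sigma_0}$ by twisting the action of the $3$-torus $T$ over a K3 surface. This is an instance of the construction in \cite{joyce}; see also \cite{swann}.

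Let $B$ be the smooth manifold underlying a K3 surface. The unimodular lattice $H^2(B;\Z)$ has three hyperbolic planes as orthogonal summands; let $\{\alpha_r,\beta_r\}$, for $r\in\{1,2,3\}$, be their standard bases. The classes $\gamma_r:=\alpha_r-2\beta_r$ are pairwise orthogonal and have square $-4$. They span a primitive sublattice which contains no class of square $-2$.

The orthogonal complement of this sublattice in $H^2(B;\R)$ has signature $(3,16)$. Choose a generic positive definite $3$-plane $\Pi$ in it. The integral classes orthogonal to $\Pi$ are then exactly the integral combinations of the $\gamma_r$. We use the surjectivity of the period map, in the following form (see \cite[Chapter 12]{besse}): up to an isometry of the lattice, every positive definite $3$-plane which is orthogonal to no integral class of square $-2$ is spanned by the K\"ahler classes of a hyperk\"ahler structure on $B$.

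We obtain a hyperk\"ahler structure on $B$ for which the harmonic representatives $F_r$ of the $\gamma_r$ are anti-self-dual. Thus the $F_r$ are of type $(1,1)$ with respect to $I$, $J$ and $K$. Denote by $\Omega_B$ the HKT form of the hyperk\"ahler metric.

\begin{thm}\label{thm:simply-connected}
For every $n\geq 7$ there is a simply-connected compact hypercomplex manifold of real dimension $4n$ which admits an HKT-symplectic form and no HKT metric.
\end{thm}

\begin{proof}
Identify $T$ with $(\R/\Z)^3$, and let $V_1,V_2,V_3$ be the vector fields generating its action on $M$. Let $P\to B$ be a principal $T$-bundle with a connection of curvature $(F_1,F_2,F_3)$. Consider the associated bundle
$$ \pi\colon\;Y\;:=\;(P\times M)/T\;\longrightarrow\;B\;. $$
The connection splits the tangent bundle of $Y$ into a vertical and a horizontal part. We define $I,J,K$ on these two parts by means of the hypercomplex structures of $M$ and of $B$, respectively.

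Each $T$-invariant form $\zeta$ on $M$ determines a form $\widetilde\zeta$ on $Y$, which restricts to $\zeta$ on the fibres and has zero contraction with horizontal vectors. Its differential is
\begin{equation}\label{eq:twist}
\de\widetilde\zeta\;=\;\widetilde{\de\zeta}\;-\;\sum_{r}\pi^*F_r\wedge\widetilde{\iota_{V_r}\zeta}\;.
\end{equation}
Since $T$ acts freely on $M$, the $(1,0)$-forms on $Y$ are locally generated by pull-backs of $(1,0)$-forms on $B$ and by forms $\widetilde\zeta$ with $\zeta$ of type $(1,0)$. This holds for each of $I$, $J$ and $K$. As the $F_r$ are of type $(1,1)$, formula \eqref{eq:twist} shows that the differentials of these generators have no $(0,2)$-part. Hence $Y$ is a compact hypercomplex manifold of real dimension $28$.

By Theorem \ref{thm:existence}, and by averaging over $T$, there is a $T$-invariant HKT-symplectic form $\Omega$ on $M$. Taking the $(3,0)$-part of \eqref{eq:twist}, we get $\del\widetilde\Omega=0$. Therefore $\Omega_Y:=\widetilde\Omega+\pi^*\Omega_B$ is $\del$-closed. If $X^v$ denotes the vertical part of a vector $X$, then
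$$ Q_{\Omega_Y}(X)\;=\;Q_\Omega(X^v)+Q_{\Omega_B}(\pi_*X)\;. $$
Thus $\Omega_Y$ is HKT-symplectic. On the other hand, the fibres of $\pi$ are hypercomplex submanifolds isomorphic to $M$. By Remark \ref{rem:products}, there is no HKT metric on $Y$.

By Proposition \ref{prop:quotient} and Example \ref{ex:prism}, the manifold $Y$ is homeomorphic to $P\times\left(S^7\right)^3$. The boundary map $\pi_2(B)\to\pi_1(T)=\Z^3$ is, up to sign, the evaluation of $(\gamma_1,\gamma_2,\gamma_3)$. It is onto, because these classes span a primitive sublattice. Hence $P$ is simply-connected, and so is $Y$. This settles the case $n=7$. For $n>7$, take $Y\times B^{\,n-7}$ and apply Remark \ref{rem:products} once more.
\end{proof}

\end{document}
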